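# Stationary half-space last passage percolation: a uniform limit theorem with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betea, Ferrari and Occelli found the limit law of stationary exponential last passage percolation in half-space when the boundary parameter is $O(N^{-1/3})$ and the end-point is within $O(N^{2/3})$ of the diagonal. We prove that their two-parameter family approximates the passage time in total variation, with an explicit error, for every boundary parameter and every end-point. The error is $O(N^{-2/3})$ in their window, $O(N^{-1})$ in the Gaussian regime and $O(N^{-1/3})$ throughout. All three orders are attained, and no change of centering, scale or parameters improves the exponent $2/3$. The proof uses new exact formulas, together with a comparison with the GSE Tracy–Widom law that controls the left tail.

## 1 Introduction

**Background and motivation.** The fluctuations of a half-space model in the Kardar–Parisi–Zhang (KPZ) class depend on the strength of the boundary. For point-to-point last passage percolation (LPP) this was worked out in [BR01, SI, BBCS]. The stationary model was solved by Betea, Ferrari and Occelli [BFO]. They proved weak convergence, in a critical window, to a family $F^{(\delta,u)}$ which is the half-space counterpart of the Baik–Rains family [BR00, FS].

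Their theorem has since been extended to several points [BFO2] and, on the diagonal, to non-product stationary measures [Zen, OZ]; see [BKL] for the KPZ equation. The half-space KPZ fixed point [Zha] and the half-space directed landscape [DZ] have also been constructed. To our knowledge, none of these works gives a rate of convergence or an approximation valid across all regimes.

Rates and finite-size corrections are known for the classical random matrix ensembles and for some full-space models [EK, JM, FF, Bor]. They are usually stated for distribution functions on a half-line, with a constant that depends on its left end.

We prove that, for all end-points $(N,M)$ and all boundary parameters,
$$d_{\rm TV}\big(L_{N,M},\ \text{a rescaled }F^{(\delta,u)}\big)\le C\Big(\frac1{\mathcal V}+\frac{N-M}{\mathcal V^2}\Big).$$
Here $\mathcal V$ is the square of the fluctuation scale, and $C$ is uniform for boundary parameters in compact sets. The bound covers the critical window, the Baik–Rains regime, the Gaussian regime and all crossovers between them.

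There are two difficulties. First, we need formulas that can be estimated uniformly in the parameters. We derive one series for each side of the characteristic line, and a folded version of each for use near the diagonal.

Second, at depth $\theta$ in the left tail, absolute bounds on these series grow like $e^{C\theta^{5/2}}$. We show that the limit laws have left tails bounded by $Ce^{-c\theta^3}$, uniformly in $(\delta,u)$. We then transfer this decay to the first-order correction by adding five columns to the model, which can only increase the passage time.

**Outline.** Section 2 contains the model and the results. The exact formulas are proved in Section 3, the approximation theorem in Section 4 and the lower bounds in Section 5. The appendices contain bounds on the series, the comparison with GSE, and the passage from geometric to exponential weights.

**Notations.** Vertical lines are oriented upwards. Loops in the variable $z$ are clockwise and loops in $w$ are counter-clockwise. We write $x_+=\max(x,0)$. The constants $C,c>0$ may change from line to line and, unless stated otherwise, depend only on the number $\alpha_0$ in Theorem 2.2.

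## 2 Model and main results

### 2.1 The stationary half-space model

Let $\alpha\in(-\frac12,\frac12)$, $\rho=\frac12+\alpha$ and $\beta=-\alpha$. On $\{1\le j\le i\}$ take independent weights
$$\omega_{1,1}=0,\qquad \omega_{i,i}\sim{\rm Exp}(\rho),\quad \omega_{i,1}\sim{\rm Exp}(1-\rho)\quad(i>1),\qquad \omega_{i,j}\sim{\rm Exp}(1)\ \text{ otherwise}.$$
Let $L_{N,M}$ be the largest weight of an up-right path in this set from $(1,1)$ to $(N,M)$. Its increments along a row are i.i.d. ${\rm Exp}(1-\rho)$ [BFO, Lemma 2.2]. We write
$$p=N-1,\qquad q=M-1,\qquad n=N-M.$$

The main theorem of [BFO] (Theorem 2.7 there) states that for fixed $\delta\in\mathbb R$ and $u>0$, under the scaling
$$\alpha=\delta\,2^{-4/3}N^{-1/3},\qquad n=\lfloor u\,2^{5/3}N^{2/3}\rfloor,\tag{2.1}$$
the variable $(L_{N,M}-4N+2n)/(2^{4/3}N^{1/3})$ converges in law. We call the limit $\xi_{\delta,u}$ and its distribution function $F^{(\delta,u)}$. The limit also exists for $u=0$, as Section 4.2 shows.

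### 2.2 Finite size distribution

For complex measures $\mu,\nu$ put
$$I_{m,m'}=\frac1{m!\,m'!}\int W(z;w)\prod_{i=1}^m d\mu(z_i)\prod_{j=1}^{m'}d\nu(w_j),$$
$$W(z;w)=\prod_{i<j}\frac{(z_i-z_j)^2}{z_i+z_j}\prod_{i<j}\frac{(w_i-w_j)^2}{w_i+w_j}\prod_{i,j}\frac{z_i+w_j}{(z_i-w_j)^2}.$$
We write $I_{m,m'}[G]$ when
$$d\mu(z)=\frac{G(z)}{2z}\frac{dz}{2\pi i},\qquad d\nu(w)=\frac1{G(w)}\frac{dw}{2\pi i},$$
where $w$ runs over a vertical line and $z$ over a loop to its right. Let
$$\Phi(z)=e^{-sz}\frac{(\frac12+z)^p}{(\frac12-z)^q},$$
and, for ${\rm Re}\,y>0$,
$$\chi(y)=\frac{(y^2-\beta^2)^2}{2\pi y}\int_{\mathbb R}\frac{\Phi(y)\Phi(-y)}{\Phi(iv)\Phi(-iv)}\,\frac{v^2\,dv}{(v^2+\beta^2)^2(v^2+y^2)}.\tag{2.2}$$

**Theorem 2.1.** Let $s>0$. For every $\alpha$,
$$\mathbb E(s-L_{N,M})_+=\Phi(\beta)\sum_{k\ge0}(-1)^kI_{k,k+1}\big[\Phi(z)(z-\beta)^2\big],\tag{A}$$
where $\beta_+<{\rm Re}\,w<\frac12$ and the loop surrounds $\frac12$. For $\alpha<0$ we also have
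$$\mathbb E(s-L_{N,M})_+=\frac1{2\beta\,\Phi(\beta)}\sum_{k\ge0}(-1)^kI_{k+1,k}\Big[\Phi(z)\frac{(z+\beta)^2}{(z-\beta)^2}\Big],\tag{B}$$
where $0<{\rm Re}\,w<\beta$ and the loop surrounds $\beta$ and $\frac12$.

In (A) with $\alpha>0$, and in (B), one may replace $d\nu(w)$ by $(1+\chi(-w))\,d\nu(w)$ on a loop in $\{{\rm Re}\,w<0\}$ around $-\frac12$ and $-|\alpha|$.

We call these last versions the *folded* formulas.

### 2.3 Asymptotic result

Define
$$\kappa_j=\frac{p}{(1-\rho)^j}+(-1)^{j-1}\frac q{\rho^j},\qquad \mathcal V=|\kappa_2|+N^{2/3}.$$
Thus $\kappa_1=\mathbb EL_{N,M}$, and $\kappa_2=0$ is the characteristic line. To each triple $(N,M,\alpha)$ we attach the parameters
$$\sigma=\kappa_3^{1/3},\qquad \tau=\frac{\kappa_2}{2\sigma^2},\qquad u=\frac\sigma2\,\frac{\sqrt p-\sqrt q}{\sqrt p+\sqrt q},\qquad\delta=\tau-u.\tag{2.3}$$

**Theorem 2.2.** For every $\alpha_0<\frac12$ there is a constant $C$ such that, for all $|\alpha|\le\alpha_0$, $N\ge2$ and $1\le M\le N$,
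$$d_{\rm TV}\Big(L_{N,M},\ \kappa_1+\sigma\big(\xi_{\delta,u}-\delta(2u+\delta)\big)\Big)\le C\varepsilon,\qquad \varepsilon=\frac1{\mathcal V}+\frac{N-M}{\mathcal V^2}.\tag{2.4}$$

Under the scaling (2.1), the parameters $(\delta,u)$ of (2.3) converge to those in (2.1). Moreover $\sigma\sim2^{4/3}N^{1/3}$ and $\kappa_1=4N-2n+\sigma\delta(2u+\delta)+o(\sigma)$. So (2.4) strengthens the theorem of [BFO].

In general $\varepsilon=O(N^{-1/3})$. If $N-M=O(N^{2/3})$, then $\varepsilon=O(N^{-2/3})$ for every $\alpha$. If $|\kappa_2|\asymp N$, then $\varepsilon\asymp N^{-1}$.

### 2.4 Optimality of the rate

**Theorem 2.3.**

(i) Take the scaling (2.1) with $-u<\delta<0$. For any $\mu_N\in\mathbb R$, $\sigma_N>0$ and $(\delta_N,u_N)\to(\delta,u)$,
$$\liminf_{N\to\infty}N^{2/3}\sup_S\big|\mathbb P(L_{N,M}\le\mu_N+\sigma_NS)-F^{(\delta_N,u_N)}(S)\big|>0.$$

(ii) For every $\gamma>0$ there are $c,C>0$ such that the distance in (2.4) is at least $c\varepsilon$ whenever $N\ge C$, $\tau\ge C$, $u\ge2$ and $|\kappa_4|\ge\gamma(n+\mathcal V)$.

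To apply (ii), note that
$$\kappa_4=\Big(\frac1{\rho^2}+\frac1{(1-\rho)^2}\Big)\kappa_2-\frac n{\rho^2(1-\rho)^2}.\tag{2.5}$$
For $\alpha=0$ and $n\ge CN^{2/3}$, the distance is therefore of exact order $1/n$. For fixed $\alpha<0$ and $CN^{2/3}\le\kappa_2\le cN$, it is of exact order $N/\kappa_2^2$, which runs from $N^{-1/3}$ to $N^{-1}$.

## 3 Finite system: proof of Theorem 2.1

Let $\Delta$ denote the Vandermonde product. We use the factorization
$$W(z;w)=\pm\frac{\Delta(z)\Delta(w)}{\prod_{i,j}(z_i-w_j)}\,{\rm Sch}(z,-w),\qquad {\rm Sch}(x)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}.\tag{3.1}$$
The first factor is a Cauchy determinant. By Schur's identity, the second is the Pfaffian with entries $(x_i-x_j)/(x_i+x_j)$. When $m'=m\pm1$, both matrices are bordered by ones.

On the contours of this section, the Pfaffian entries are $O(1+\sqrt{|x_ix_j|})$. Hence all integrands are $O(\prod_j(1+|w_j|)^{-3/2})$, which justifies moving the $w$-lines. All series are finite, because $\Delta(z)$ kills a term with more $z$-variables than there are poles inside the loop, counted with multiplicity.

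### 3.1 The integrable model

Give $(i,j)$ a weight ${\rm Exp}(a_i+a_j)$ for $i>j$, and give $(i,i)$ a weight ${\rm Exp}(a_i+\alpha)$, where all $a_i>\beta_+$. Let $\widetilde L$ be the passage time to $(N,M)$. The next formula is a rewriting of the Pfaffian formula of [BBCS]; it is derived in Appendix C.

**Proposition 3.1.** Let $H(z)=e^{-sz}(z-\beta)\prod_{i\le N}(a_i+z)\big/\prod_{i\le M}(a_i-z)$. Then
$$\mathbb P(\widetilde L\le s)=\sum_{k\ge0}(-1)^kI_{k,k}[H],$$
where $\beta_+<{\rm Re}\,w<\min a_i$ and the loop surrounds $a_1,\dots,a_M$.

### 3.2 From integrable to stationary

Take $a_1=a\in(\beta_+,\frac12)$ and $a_i=\frac12$ for $i>1$. Then
$$H(z)=\Phi(z)\frac{(z-\beta)(z+a)}{a-z}.$$
Write $P_a=\mathbb P(\widetilde L\le s)$. The weight at $(1,1)$ is ${\rm Exp}(a-\beta)$. Integrating it out, as in the shift argument of [BR00, FS, BFO], gives
$$\lim_{a\downarrow\beta}\frac{P_a}{a-\beta}=\mathbb E(s-L_{N,M})_+.\tag{3.2}$$

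By the form of $W$, fixing one $z$-variable at a point $y$ multiplies $G(z)$ by $(z-y)^2/(z+y)$. Fixing one $w$-variable at $y$ divides $G(z)$ by the same factor.

*Proof of (A).* Move the loop to the right of $a$. This gives $\mu$ an atom of mass $c_a=(a-\beta)\Phi(a)$ at $a$, and at most one variable can sit there. With $G=\Phi(z)(z-\beta)(a-z)$ we get
$$I_{k,k}[H]=I'_{k,k}[H]+c_aI_{k-1,k}[G].$$
The prime means that both contours are to the right of $a$; note that $1/H$ is regular there. In the last term the $w$-line is still to the left of $a$. Moving it across produces an atom of mass $1/c_a$, so
$$I_{k,k}[H]=I'_{k,k}[H]+I'_{k-1,k-1}[H]+c_aI'_{k-1,k}[G].$$
The alternating sum telescopes:
$$P_a=c_a\sum_{k\ge0}(-1)^kI'_{k,k+1}[-G].$$
Both sides are analytic in $a$ to the left of the contours, so for $\beta<0$ the identity extends to all $a>\beta$ there. Now (3.2) gives (A).

*Proof of (B).* Let $0<\beta<a$. Move first the $w$-line and then the loop to the left of $\beta$. The two atoms have masses $c_a'=(a-\beta)/((a+\beta)\Phi(\beta))$ and $1/c'_a$. The same telescoping gives
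$$P_a=c'_a\sum_{k\ge0}(-1)^kI_{k+1,k}\Big[\Phi(z)\frac{(z+a)(z+\beta)}{(z-a)(z-\beta)}\Big],$$
and (3.2) gives (B).

### 3.3 Folding

Move the $w$-lines from just right to just left of the imaginary axis. In each term of the Pfaffian in (3.1), the poles $w_i+w_j=0$ involve disjoint pairs. We therefore obtain a sum over sets of disjoint pairs. Each pair sits at $(t,-t)$, with $t\in i\mathbb R$ and weight
$$\frac{4t^2}{G(t)G(-t)}\frac{dt}{2\pi i}.$$
With $j$ pairs and remaining variables $z,w$, the integrand is $W(z;w)Y$, where
$$Y=\prod_{a<b}(t_a^2-t_b^2)^2\prod_{a=1}^j\frac{\prod_l(w_l^2-t_a^2)}{\prod_i(z_i^2-t_a^2)}.$$

Put $e(t)=1$ in (A) and $e(t)=(t^2-\beta^2)^2$ in (B). Then $Y\prod_ae(t_a)$ has degree $-1$ in each $t_a^2$. Partial fractions give
$$W(z;w)Y=\sum_{i_1,\dots,i_j\ \rm distinct}W\big(z\setminus\{z_{i_a}\};\,w\cup\{-z_{i_a}\}\big)\prod_a\frac{e(z_{i_a})}{e(t_a)(z_{i_a}^2-t_a^2)}.$$
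Thus each pair turns one $z$-variable into a $w$-variable at $-z$. By (2.2), the weight of this variable is
$$\frac{G(z)}{2z}\cdot\frac12\int_{i\mathbb R}\frac{4t^2\,e(z)}{e(t)G(t)G(-t)(z^2-t^2)}\frac{dt}{2\pi i}=-\frac{\chi(z)}{G(-z)}.$$
The factor $\frac12$ comes from the count
$$\frac1{m!\,m'!}\cdot\frac{m'!}{(m'-2j)!\,2^jj!}\cdot\frac{m!}{(m-j)!}=\frac{2^{-j}}{(m-j)!\,(m'-2j)!\,j!}.$$
The minus signs turn $(-1)^k$ into $(-1)^{k-j}$. Summing over $j$ thus replaces $d\nu$ by $(1+\chi(-w))d\nu$. Since $s>0$, the remaining $w$-lines can be closed to the left. ∎

**Remark 3.2.** Append columns with parameters $a'_1,\dots,a'_5$, and move the end-point to $(N+5,M)$. The $i$-th new column has rate $a_i'+\beta$ in the first row and $a_i'+\frac12$ in rows $2,\dots,M$. The proof above gives the same formulas with $\Phi(z)\prod_i(a_i'+z)$ in place of $\Phi$.

By analyticity in $a'_i$, the formulas (A) and (B) hold whenever the rates are positive and each $-a'_i$ lies to the left of the $w$-line. The folded formulas hold if in addition $a'_i>0$ and the $w$-loop surrounds each $-a_i'$.

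## 4 Large time asymptotics: proof of Theorem 2.2

We may assume that $N$ is large. We fix a large constant $T=T(\alpha_0)\ge20$, and put $R=\log^4N$ and $\theta_0=(\log N)^{0.35}$. Set
$$\varepsilon_0=\frac{1+u}{\sigma^2}.$$
Since $\sigma\asymp N^{1/3}$ and $u\asymp n/\sigma^2$, we have $\varepsilon_0\le C\varepsilon(1+\tau^2)$ and $\varepsilon\ge c/N$.

### 4.1 Scaling and contours

Let $\phi(z)=p\log(\frac12+z)-q\log(\frac12-z)$, so that $\phi^{(j)}(\beta)=(-1)^{j-1}(j-1)!\,\kappa_j$. On $(-\frac12,\frac12)$ we have $\phi'''\ge2p$, and $\phi''(0)=-4n$. For $q\ge1$, the zero of $\phi''$ is $z_c=u/\sigma$, and
$$s_c:=\phi'(z_c)=\frac p{(\frac12+z_c)^2}=\frac q{(\frac12-z_c)^2}.$$
The difference $z_c-\beta$ has the sign of $\tau$, and $|z_c-\beta|\asymp|\tau|/\sigma$.

Away from $\pm\frac12$ we have $\phi^{(4)}(z)=O(N(z_c+|z|))$. Integrate $\phi'''$ from $\beta$ to $z_c$ and from $0$ to $z_c$. When $z_c$ stays away from $\frac12$, this gives
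$$\frac\delta\sigma=\alpha+O\Big(\frac{D\tau^2}{\sigma^2}\Big),\qquad u\sigma^2=2n\big(1+O(D^2)\big),\qquad D=z_c+|\alpha|.\tag{4.1}$$

**Lemma 4.1.**

(a) If $p\le s|\frac12+z_1|^2$, then $|\Phi|$ decreases as $z$ moves to the right from $z_1$ along the circle centered at $\frac12$.

(b) If $q\le s|\frac12-w_1|^2$, then $1/|\Phi|$ decreases as $w$ moves to the left from $w_1$ along the circle centered at $-\frac12$.

(c) If $0\le w_0<z_c$, then $|\Phi(w_0)/\Phi(w_0+iv)|\le(1+v^2)^{-|\phi''(w_0)|/8}$.

*Proof.* On the circle in (a), the derivative of $\log|\Phi|$ with respect to ${\rm Re}\,z$ is $p/|\frac12+z|^2-s$, which decreases to the right. Part (b) is symmetric.

For (c), let $A=\frac12+w_0\ge B=\frac12-w_0$. The derivative of $-2\log|\Phi|$ with respect to $v^2$ is
$$\frac q{B^2+v^2}-\frac p{A^2+v^2}\le\frac{A^2\,\phi''(w_0)}{A^2+v^2}.$$
Integrate this and use $\frac12\le A\le1$. ∎

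We rescale by
$$\zeta=\sigma z,\qquad\lambda=\zeta-u,\qquad s=\kappa_1+\sigma(x-\tau^2).$$
Let $V_N(x)=\sigma^{-1}\mathbb E(s-L_{N,M})_+$, so that $\mathcal F_N=V_N'$ is a distribution function. By homogeneity, $V_N$ is given by Theorem 2.1 with $(\Phi,\beta)$ replaced by
$$f_N(\zeta)=\Phi(\zeta/\sigma)/\Phi(z_c),\qquad b_N=\sigma\beta.$$
We define $V$, and $\mathcal F=V'$, by the same formulas with
$$f(\zeta)=e^{\lambda^3/3-x\lambda},\qquad b=-\delta=u-\tau.$$

The formula and the contours depend on the case. Put $r=\max\{5,\min(\sqrt{x_+},\frac34|\tau|)\}$.

| Case | Range | Formula | $z$-contour | $w$-contour |
|---|---|---|---|---|
| 1 | $\lvert\tau\rvert\le T,\ u\ge2T$ | (A) | ${\rm Re}\,\lambda=4T+4$ | ${\rm Re}\,\lambda=-T-2$ and $\lvert\lambda\rvert=T+1$ |
| 2 | $\lvert\tau\rvert\le T,\ u<2T$ | folded (A), averaged | ${\rm Re}\,\zeta=50T$ | ${\rm Re}\,\zeta=-50T$ and a unit circle |
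| 3A | $\tau>T,\ u\ge2$ | (A) | ${\rm Re}\,\lambda=\max(5,\sqrt{x_+})$ | ${\rm Re}\,\lambda=-1$ |
| 3B | $\tau<-T,\ u\ge2$ | (B) | ${\rm Re}\,\lambda=r$ | ${\rm Re}\,\lambda=-1$ |
| 4A | $\tau>T,\ u<2$ | folded (A) | ${\rm Re}\,\lambda=r$ | ${\rm Re}\,\lambda=-r$ |
| 4B | $\tau<-T,\ u<2$ | folded (B) | ${\rm Re}\,\lambda=r$ | ${\rm Re}\,\lambda=-r$ |

For $V_N$ with $|\tau|\le\log N$ we use the same contours, with one change. Where Theorem 2.1 requires a loop, we keep the segment $|{\rm Im}\,\lambda|\le R$ and close it with the arc of Lemma 4.1(a) or (b).

Case 2 needs an explanation, since the folded formula (A) was proved only for $b_N<0$. For $b_N\in(-9T,-T)$, split off from the $w$-loop a unit circle around $b_N$. The term with $\chi$ is regular inside this circle, so it can be dropped there. In (2.2), deform the path of $iv$ to pass to the right of the disc of radius $10T$, and subtract the residue at $-b_N$.

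The resulting expression is analytic in the annulus $T<|b_N|<9T$. For fixed $s$, the expectation $\mathbb E(s-L_{N,M})_+$ is entire in $\beta$, since it is an integral of the joint density over a bounded set. So $V_N$ is the mean of this expression over the points $b_N+t$ with $|t|=5T$. We define $V$ as the corresponding mean over $b+t$, and center both unit circles at $b+t$. The estimates below are uniform in $t$.

Put $U=1+u$, and in (B) divide $G$ by $U^2$. In all cases we then have
$$V=\Pi\sum_{k\ge0}(-1)^kI_k,$$
where $(\Pi,I_k)$ is $(f(b),I_{k,k+1})$ in (A) and $(U^2/(2bf(b)),I_{k+1,k})$ in (B). We write $V=V^0+\mathcal R$, where $V^0$ is the term $k=0$. Likewise $V_N=V_N^0+\mathcal R_N$.

### 4.2 Comparison of the two series

We use the norms $\|\mu\|,\|\nu\|$ and the number $\mathsf n$ of Lemma A.1, with $\eta=1$. The letter $P$ denotes a factor of the form $C(1+|\tau|+|x|)^C$. Inside an integrand it may also contain a power of $1+|\lambda|$.

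On a line ${\rm Re}\,\lambda=\pm d$ with $d\ge1$,
$$|f^{\pm1}|=\exp\big(d^3/3-dx-d({\rm Im}\,\lambda)^2\big).$$
So this line contributes at most $Pe^{d^3/3-dx}$ to the norm of its measure.

The folded term obeys the same bound. Indeed, $|\chi(-w)/f(w)|\le P|f(-w)|/f(0)^2$, the point $-w$ lies at least $1$ to the right of $u$, and $f(y)f(-y)\le f(0)^2$ for real $y$. Derivatives in $x$, taken with fixed contours, only change $P$.

**Lemma 4.2.** Let $|\tau|\le\log N$ and $|x|\le\log^3N$. Then $\Pi_N-\Pi$, $\mu_N-\mu$, $\nu_N-\nu$ and their first three $x$-derivatives obey the bounds for $\Pi,\mu,\nu$ multiplied by $\varepsilon_0P$.

*Proof.* By (4.1) and Taylor's formula, for $|\lambda|\le N^{1/50}$,
$$\psi:=\log\frac{f_N}f=\sum_{j=1}^5c_j\lambda^j+O(N^{-1}|\lambda|^6),\qquad c_0:=b_N-b,\qquad |c_j|\le\varepsilon_0P\quad(0\le j\le5).\tag{4.2}$$
This handles the vertical segments and the small circles, apart from the integral in $\chi$.

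The arcs start at distance at least $1/\sigma$ from the line ${\rm Re}\,z=z_c$, and $s=s_c+O(\sigma\log^3N)$. Hence Lemma 4.1(a) and (b) apply to them, also for the function $\Phi(-w)$. On an unfolded $w$-line we use Lemma 4.1(c), with $|\phi''(w_0)|\ge c\sigma^2$. In both situations, the parts beyond the segments carry an extra factor $N^Ce^{-cR^2}$.

In the folded cases $u$ is bounded. The integral in $\chi$ contains $Q_N(v)=(1+4v^2/\sigma^2)^{-n}$ in place of $Q(v)=e^{-2uv^2}$, against a kernel bounded by $P(1+v^2)^{-2}$. For $n\ge1$ and $y\ge0$,
$$0\le(1+y/n)^{-n}-e^{-y}\le\frac2n\min(1,y^2).\tag{4.3}$$
Together with (4.1), this gives
$$\int_{\mathbb R}\frac{|Q_N-Q|}{(1+v^2)^2}\,dv\le\varepsilon_0P\sqrt u.\tag{4.4}$$
For $n=0$ both sides vanish. ∎

**Proposition 4.3.** For $x\ge0$ we have $|\mathcal R''|\le Ce^{-c(x+\tau^2)}$. If moreover $|\tau|\le\log N$ and $x\le\log^3N$, then
$$|\mathcal R_N''-\mathcal R''|\le C\varepsilon_0e^{-c(x+\tau^2)}.$$
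For $|\tau|\le T$, both bounds also hold with $V$ in place of $\mathcal R$.

*Proof.* Since $f(b)=e^{\tau x-\tau^3/3}$, we have $|\Pi|\,\mathsf n\,\|\mu\|\|\nu\|\le Pe^E$, where
$$E=\begin{cases}-x&\text{in Cases 1 and 2},\\[2pt] -\frac13(\tau-\sqrt x)^2(\tau+2\sqrt x)-2x&\text{in Case 3A},\\[2pt] |\tau|x-\frac13|\tau|^3-\frac43rx-x&\text{in Cases 3B and 4}.\end{cases}$$
In each case $E\le C-c(x+\tau^2)$.

Also $\|\mu\|\|\nu\|\le C(1+|\tau|)$. Indeed, the powers of $\tau$ and $u$ in $G$ and $1/G$ cancel, and $\chi$ contributes at most one power of $\tau$. The bounds on $\mathcal R$ now follow from Lemma A.1(a), Lemma 4.2 and multilinearity.

In Cases 1 and 2, differentiating $V^0$ twice removes the pole at $b$, so the circle contributes nothing. The remaining line lies at least $1$ to the left of the pole and gives a factor $e^{-x}$. ∎

Now let $x=-\theta$, with $0\le\theta\le\theta_0+1$ and $|\tau|\le\log N$. Apply Lemma A.1(b) with $A=C(1+\theta+\log(1+|\tau|))$. It shows that the series is a holomorphic function of the two measures on a ball of radius $e^{-A}$ around $(\mu,\nu)$. After multiplication by $\Pi$, it is bounded there by
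$$\mathcal G=C\exp\big(C\theta^{5/2}-|\tau|^3/4\big).$$
By Cauchy's estimates, its derivatives of any fixed order obey a bound of the same form. Since $A=o(\log N)$, the pair $(\mu_N,\nu_N)$ lies well inside this ball. Hence
$$|\partial_x^j(V_N-V)(-\theta)|\le\varepsilon_0\,\mathcal G,\qquad 0\le j\le3.\tag{4.5}$$

We can now identify $\mathcal F$. Under the scaling (2.1), these estimates and the continuity of the measures in $(\delta,u)$ give $V_N\to V$ and $\mathcal F_N\to\mathcal F$. The laws $\mathcal F_N$ are tight, because their means $\tau^2$ and the numbers $V_N(0)$ are bounded. Therefore, for all $\delta\in\mathbb R$ and $u\ge0$,
$$\mathcal F(x)=\mathbb P(\xi_{\delta,u}+u^2\le x).$$
The distance in (2.4) is thus the total variation distance between $\mathcal F_N$ and $\mathcal F$. By Proposition B.1,
$$\mathcal F(-\theta)\le Ce^{-c\theta^3}\qquad\text{for all }\delta\in\mathbb R,\ u\ge0,\ \theta\ge0.\tag{4.6}$$

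### 4.3 The left tail

**Proposition 4.4.** For $|\tau|\le\log N$ and $0\le\theta\le\theta_0$,
$$|(\mathcal F_N'-\mathcal F')(-\theta)|\le C\varepsilon_0e^{-\theta-|\tau|}.$$

*Proof.* By (4.5) we may assume that $\theta$ is large and $|\tau|\le\theta$. It suffices to prove, for such $\theta\le\theta_0+1$, that
$$|(\mathcal F_N-\mathcal F)(-\theta)|\le C\varepsilon_0e^{-c\theta^{2.6}}.\tag{4.7}$$
The proposition then follows from (4.5) and the inequality $\|h'\|\le C(\|h\|+\sqrt{\|h\|\|h''\|})$ for supremum norms on a unit interval. Put $u_1=e^{-\theta^{2.6}}$, and note that $u_1=N^{-o(1)}$.

*Step 1: expansion for $u\ge u_1$.* Let $D_0$ be the derivative of the formula for $\mathcal F(-\theta)$ with respect to $b$. For $j\ge1$, let $D_j$ be its derivative at $t=0$ under the substitution $f\mapsto fe^{t\lambda^j}$, taken under the integral signs, including the one in $\chi$.

Every fixed moment of $Q$ is $O(u_1^{-C})$, and $Q_N,Q$ are negligible for $|v|>N^{1/100}$. So (4.2) and Taylor's formula for the series give
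$$(\mathcal F_N-\mathcal F)(-\theta)=\sum_{j=0}^5c_jD_j+O\big(\varepsilon_0N^{-1/4}e^{C\theta^{2.6}}\big).\tag{4.8}$$

*Step 2: the $D_j$ are small.* Let $t=(t_0,\dots,t_5)\in[0,t_*]^6$, where $t_*=e^{-\theta^{2.8}}$. Let $\mathcal F_t$ be the value at $-\theta$ of the formula with $b+t_0$ in place of $b$ and $f\prod_{i=1}^5(1+t_i\lambda)$ in place of $f$.

Consider the model of Remark 3.2 with $\sigma a_i'=1/t_i-u$, under the scaling (2.1) with parameters $(\delta-t_0,u)$. By the estimates of Section 4.2, its distribution function at $-\theta$ converges to $\mathcal F_t$. Extra columns increase the passage time, so (4.6) gives
$$0\le\mathcal F_t\le Ce^{-c\theta^3}.$$

Let $p_j=\sum_{i=1}^5t_i^j$. Since $|1+t_i\lambda|\ge\frac12$ on the contours, Taylor's formula shows that $\mathcal F_t$ is a polynomial in $t_0,p_1,\dots,p_5$, of degree at most $5$ in $t$, up to an error $O(t_*^6e^{C\theta^{2.6}})$. The coefficient of $t_0$ is $D_0$, and the coefficient of $p_j$ is $(-1)^{j-1}D_j/j$.

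The functions $t_0,p_1,\dots,p_5$ are algebraically independent. So each coefficient is at most $Ct_*^{-5}$ times the supremum of the polynomial on the cube. Therefore
$$|D_j|\le C\big(t_*^{-5}e^{-c\theta^3}+t_*e^{C\theta^{2.6}}\big)\le Ce^{-\theta^{2.8}/2}.\tag{4.9}$$
With (4.8), this proves (4.7) for $u\ge u_1$.

*Step 3: the case $u<u_1$.* Split $\psi$ into its even and odd parts in $\zeta$. Constants can be ignored, since the formulas do not change when $f$ is multiplied by a constant.

The even part is $\frac n2\log(1-4\zeta^2/\sigma^2)+u\zeta^2=O(\varepsilon_0uP)$. By (4.4), it changes $\mathcal F(-\theta)$ by $O(\varepsilon_0\sqrt u\,\mathcal G)$.

The odd part does not affect $\chi$. Together with the shift of $b$, it contributes a linear combination of the derivatives in the directions $b,\zeta,\zeta^3,\zeta^5$, with coefficients $O(\varepsilon_0P)$ and an error $O(\varepsilon_0N^{-1/4}\mathcal G)$. These four derivatives are Lipschitz in $u\in[0,u_1]$ with constant $\mathcal G$, because $|\partial_uQ|\le2v^2$ is integrable against $(1+v^2)^{-2}$. At $u=u_1$ they satisfy (4.9).

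The total is $O(\varepsilon_0\sqrt{u_1}\,e^{C\theta^{5/2}})$, which proves (4.7). ∎

### 4.4 The leading term for large $|\tau|$

Let $|\tau|>T$, and put
$$\Sigma=|\kappa_2|^{1/2},\qquad X=\frac{s-\kappa_1}\Sigma=\frac{x-\tau^2}{\sqrt{2|\tau|}}.$$
Then $\Sigma^2\asymp\mathcal V$. Define $g_N$ and $g$ by $g_N(X)\,dX=(V^0_N)''dx$ and $g(X)\,dX=(V^0)''dx$.

**Proposition 4.5.** We have $|g(X)|\le Ce^{-|X|}$ and $\int g=1$. For $|X|\le\log^3N$,
$$|g_N(X)-g(X)|\le C\varepsilon e^{-|X|}.$$

*Proof.* Substitute $w=\beta-t/\Sigma$ in (A) and $z=\beta+t/\Sigma$ in (B). Then
$$g_N(X)=\int e^{K_N(t)-Xt}\big(1+\chi_N(t)\big)\frac{dt}{2\pi i}.$$
The function $g$ has the same form, with $K(t)=\frac{t^2}2+\frac{t^3}{3(2|\tau|)^{3/2}}$ and a function $\chi_\infty$. For $|t|\le2R$,
$$K_N(t)-K(t)={\rm sgn}(\tau)\frac{\kappa_4t^4}{4\Sigma^4}+O\Big(\frac{N|t|^5}{\Sigma^5}\Big).\tag{4.10}$$
By (2.5), this is $O(\varepsilon(1+|t|)^5)$.

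In Case 3A we have $\chi_N=\chi_\infty=0$. In the other cases, put $m=|\alpha|\Sigma$ and $y=1+t/m$. In Case 4A,
$$\chi_N=\frac{(y^2-1)^2}{2\pi y}\int_{\mathbb R}\frac{(1-4\alpha^2y^2)^n}{(1+4\alpha^2v^2)^n}\,\frac{v^2\,dv}{(v^2+1)^2(v^2+y^2)}.\tag{4.11}$$
In (B) we have $\chi_N=(y-1)^2/(4y)$, which is (4.11) with $n$ replaced by $0$.

To obtain $\chi_\infty$, replace $\alpha$ by $\delta/\sigma$. In Case 4A, also replace each power $(1+Y)^n$ by $\exp(u\sigma^2Y/2)$. By (4.1), the numbers $\delta/\sigma$ and, in Case 4A, $u\sigma^2/2$ are comparable to $\alpha$ and $n$, with relative errors $O(\alpha^2)$. Also $m\ge c|\tau|^{3/2}$.

Take ${\rm Re}\,t=\pm1$, with the sign of $X$, and $|{\rm Im}\,t|\le R$. In Case 4A we have $n\le C\Sigma^2/T$. So the logarithms of the two numerators in (4.11) have real parts at most $-cn\alpha^2+|t|^2/8$, and they differ by $O(n\alpha^4|t|^4)$. By (4.3), the reciprocals of the two denominators differ by $O(\alpha^2(1+v^2))$. The prefactor is $O(m^{-2}|t|^4)$. Hence, in all cases,
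$$|\chi_N-\chi_\infty|\le C\alpha^2m^{-2}|t|^Ce^{|t|^2/8}\le C\varepsilon|t|^Ce^{|t|^2/8}.$$

Since $|e^{K(t)}|\le Ce^{-|t|^2/3}$ on these lines, we obtain the bound on $g$, and the required bound for the segment $|{\rm Im}\,t|\le R$. Fourier inversion gives $\int g=1$.

It remains to close the finite contour with arcs. We have
$$s-\frac p{(1-\rho)^2}=-\rho\kappa_2+\Sigma X,\qquad s-\frac q{\rho^2}=(1-\rho)\kappa_2+\Sigma X.\tag{4.12}$$
The first is at least $c\Sigma^2$ in (B), and the second is at least $c\Sigma^2$ in (A). A displacement by $1/\Sigma$ costs $O(N/\Sigma)=O(T^{-3/2}\Sigma^2)$. In Case 4A, replacing $q$ by $p$ costs $O(\Sigma^2/T)$. So for large $T$, Lemma 4.1 applies to all terms, including the one containing $\Phi(-w)$. The arcs contribute $O(N^Ce^{-|X|-cR^2})$. ∎

### 4.5 Far from the characteristic line

**Proposition 4.6.** If $|\tau|\ge\log N$ and $|X|\le\log N$, then $|\mathcal R_N''|\le N^Ce^{-c\tau^2}$.

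*Proof.* For $q=0$ the remainder vanishes, so assume $q\ge1$. We work with unscaled variables and use Lemma A.1(a) with $U=1$ and $\eta=1/N$. Rational factors and $s$-derivatives cost only powers of $N$.

Let $\ell=\log\Phi$, so that $\ell'(\beta)=-\Sigma X=O(\sigma|\tau|^{3/2})$. Because $\ell'''\ge2p$, we have the following implication:
$$y'-y\asymp\frac{|\tau|}\sigma\ \text{ and }\ \ell'(y),\ell'(y')\le C\sigma|\tau|^{3/2}\quad\Longrightarrow\quad\ell(y')\le\ell(y)-c|\tau|^3.\tag{4.13}$$

*Cases 4A and 4B.* Use the circles centered at $\pm\frac12$ through $\pm(|\alpha|-1/N)$. By (4.12) and Lemma 4.1,
$$\|\mu\|\le N^Ce^{\ell(|\alpha|)},\qquad\|\nu\|\le N^Ce^{-\ell(-|\alpha|)}.$$
Thus $|\Pi|\mathsf n\le N^C$. Since $\ell'(\alpha)-\ell'(-\alpha)=O(n|\alpha|)=O(\sigma|\tau|)$, (4.13) gives $\|\mu\|\|\nu\|\le N^Ce^{-c|\tau|^3}$.

*Case 3B.* Use the circle centered at $\frac12$ through $\beta-1/N$, and the line through $z_c-1/\sigma$. Lemma 4.1 and (4.13) give the same two bounds.

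*Case 3A.* Let $\ell_+$ be the minimum of $\ell$ on $[\beta,\frac12)$. By (4.13), $\ell_+\le\ell(z_c)\le\ell(\beta)-c\tau^3$. The minimizer is a local minimum, so it lies in $[z_c,\frac12)$ and $s\ge s_c$. Use the circle through the minimizer and the line through $\beta_++1/N$. The $k$-th term is at most
$$N^{Ck}\exp\big(\ell(\beta)-\ell(\beta_+)+k(\ell_+-\ell(\beta_+))\big).$$
This suffices if $\beta\ge0$. It also suffices if $0<\sigma\alpha\le c_1\tau$ with $c_1$ small, because then $|\ell(\beta)-\ell(0)|\le C\tau^{5/2}+2c_1^2\tau^3$.

If $\sigma\alpha>c_1\tau$, then $\ell(\beta)\ge\ell(0)$ by (4.13), and
$$\ell(\beta)+\ell_+-2\ell(0)\le\ell(-\alpha)+\ell(\alpha)-2\ell(0)=n\log(1-4\alpha^2)\le-c\tau^2.$$
The exponent in the $k$-th term is therefore at most $-ck\tau^2$. ∎

### 4.6 Conclusion

For any interval $J$,
$$d_{\rm TV}(\mathcal F_N,\mathcal F)\le\int_J|\mathcal F_N'-\mathcal F'|+\int_{J^c}\mathcal F'.$$

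If $|\tau|\le\log N$, take $J=[-\theta_0,\log^3N]$. The first integral is $O(\varepsilon)$ by Propositions 4.3, 4.4 and 4.5. The second is $O(1/N)$ by (4.6) and the bounds on $\mathcal R''$, $V''$ and $g$.

If $|\tau|>\log N$, take $J=\{|X|\le\log N\}$, which lies in $\{x\ge0\}$. By Propositions 4.3 and 4.6, both remainders are $O(N^{-10})$ on $J$. By Proposition 4.5, the first integral is $O(\varepsilon)$ and $\int_J\mathcal F'=1-O(1/N)$.

Since $\varepsilon\ge c/N$, this proves Theorem 2.2. ∎

## 5 Lower bounds: proof of Theorem 2.3

*Proof of (i).* Here $\tau>0$ and $0<b<u$. Formula (A) can be used with $b<{\rm Re}\,w<u$, and the estimates of Section 4.2 hold with constants depending on $(\delta,u)$. In (4.2) we have $c_j=O(\sigma^{-2})$ and $\sigma^2c_5\to\frac45$. Hence every subsequence has a further subsequence along which, for each $x$,
$$\sigma^2(\mathcal F_N-\mathcal F)\to\mathcal D=\tfrac45D_5+\sum_{j<5}d_jD_j\tag{5.1}$$
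for some constants $d_j$. On the left, $\mathcal F$ has the parameters (2.3).

Regard $\mathcal F$ as a function of $(x,\tau,u)$. We claim that the five functions of $x$
$$\partial_x\mathcal F,\quad\partial_\tau\mathcal F,\quad x\,\partial_x\mathcal F,\quad\mathcal D,\quad\partial_u\mathcal F\tag{5.2}$$
are linearly independent. To see this, let $x\to+\infty$.

The term $k=0$ of $\mathcal F$ is $1-\overline{\mathcal F}$, where
$$\overline{\mathcal F}=e^{\tau x-\tau^3/3}\int_{{\rm Re}\,y>\tau}\frac{e^{y^3/3-xy}}{y-\tau}\frac{dy}{2\pi i}\sim e^{\tau x-\tau^3/3}\frac{{\rm Ai}(x)}{\sqrt x}.$$
It does not depend on $u$.

For $k\ge1$, put $z$ on ${\rm Re}\,\lambda=\sqrt x$. Put $w$ on the line ${\rm Re}\,w=b/2$ together with the circle $|w-b|=1/x$. The dominant contribution has $k=1$, with both $w$-variables on the circle. It equals
$$-\frac1{f(b)}\int f(z)\Big(\frac1{z-b}+\frac{z-b}{4bz}\Big)\frac{dz}{2\pi i}.$$
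By Lemma A.1(a), all other contributions are $O(e^{-cx}{\rm Ai}(x)/f(b))$. The same holds for the derivatives in (5.2); for $\partial_u$ we use Cauchy's estimate with $\lambda$ fixed.

It follows that $\partial_u\mathcal F\sim{\rm Ai}(x)/(4b^2f(b))$, which is nonzero and exponentially smaller than $\overline{\mathcal F}$. By the saddle point at $y=\sqrt x$, the first four functions in (5.2) are asymptotic to nonzero multiples of
$$x^{1/2}\,\overline{\mathcal F},\qquad x\,\overline{\mathcal F},\qquad x^{3/2}\,\overline{\mathcal F},\qquad x^{5/2}\,\overline{\mathcal F}.$$
This proves the claim.

Suppose now that (i) fails along a subsequence. By convergence of types, the competing distribution function has the form
$$\mathcal F\big((1+\eta_1)x+\eta_2,\ \tau+\eta_3,\ u+\eta_4\big),$$
with $(\tau,u)$ as in (2.3) and $\eta\to0$. Choose five points at which the matrix of values of (5.2) is invertible. By (5.1) and differentiability, the error at one of these points is at least $c(\sigma^{-2}+|\eta|)$. This is a contradiction.

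*Proof of (ii).* We are in Case 3A. By (4.10), uniformly for $|X|\le\frac12$,
$$g_N-g=\frac{\kappa_4}{4\Sigma^4}(X^4-6X^2+3)\frac{e^{-X^2/2}}{\sqrt{2\pi}}+O\big(\varepsilon\tau^{-3/2}+\varepsilon^2\big).$$
The first term has modulus at least $c\gamma\varepsilon$. By Propositions 4.3 and 4.6, the remainders contribute $O(\varepsilon_0e^{-c\tau^2}+N^{-2})$. For $\tau$ and $N$ large, integration over $|X|\le\frac12$ gives the result. ∎

## Appendix A. Bounds on the series

**Lemma A.1.** Let $0<\eta\le1\le U$. Suppose that $\mu$ and $\nu$ are supported at distance at least $\eta$ to the right and to the left, respectively, of some vertical line. Suppose also that $|z+z'|\ge\eta$ and $|w+w'|\ge\eta$ on their supports. Put $\langle y\rangle=(1+|y|/U)^{1/2}$ and
$$\|\mu\|=U\int\langle z\rangle\,|d\mu|,\qquad\|\nu\|=\int\langle w\rangle\,|d\nu|.$$
Let $(I_k,\mathsf n)$ be either $(I_{k,k+1},\|\nu\|)$ or $(I_{k+1,k},\|\mu\|/U)$.

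(a) We have $|I_k|\le\mathsf n\,(C\eta^{-2}\|\mu\|\|\nu\|)^k/k!$. The corresponding bound holds when different variables are integrated against different measures.

(b) Let $\eta=1$, $A\ge1$ and $\|\nu\|\le e^A$. Let $\mu=\mu_0+\mu_1$, where $\|\mu_1\|\le e^{-A}$ and $\mu_0$ is carried by a vertical line, with $U\langle z\rangle|d\mu_0|\le e^{A-({\rm Im}\,z)^2/2}|dz|$. Then $\sum_k|I_k|\le\mathsf n\,e^{CA^{5/2}}$.

*Proof.* Expand both factors of (3.1) along their borders. The Pfaffian entries are at most $3U\eta^{-1}\langle x_i\rangle\langle x_j\rangle$ in modulus. By Hadamard's inequality, each of the $2k+1$ Pfaffians is at most $(2k)^{k/2}(3U/\eta)^k\prod\langle x_i\rangle$.

Let ${\rm Re}\,z=d$ be the separating line, and write
$$\frac1{z-w}=\int_0^\infty e^{-(z-d)t}e^{-(d-w)t}\,dt.$$
The Cauchy–Schwarz inequality for Gram determinants bounds each of the $k+1$ Cauchy determinants by
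$$(2\eta)^{-k}\prod_{i<j}\Big|\frac{z_i-z_j}{z_i+\bar z_j-2d}\Big|.$$
Consequently
$$|I_k|\le\frac{\mathsf n}{k!}\int\prod_{i<j}\min\Big(1,\frac{|z_i-z_j|}{2\eta}\Big)\prod_{i=1}^kd\varrho(z_i),\qquad d\varrho=C\eta^{-2}\|\nu\|\,U\langle z\rangle|d\mu|.$$
This gives (a).

For (b), write the sum over $k$ of the right side as $\mathsf nZ(\varrho)$, and let $|\varrho|$ be the total mass. Then $Z(\varrho+\varrho')\le Z(\varrho)Z(\varrho')$ and $Z(\varrho)\le e^{|\varrho|}$. If $\varrho$ is carried by a unit segment, then
$$Z(\varrho)\le\sum_k2^{-k(k-1)/2}|\varrho|^k\le e^{C\log^2(2+|\varrho|)}.$$
Cover the part $|{\rm Im}\,z|\le3\sqrt A$ of the line by $O(\sqrt A)$ unit segments. The part of $\varrho$ coming from $\mu_0$ has mass at most $Ce^{2A}$ on each of them. All the remaining mass is $O(1)$. ∎

## Appendix B. Comparison with the GSE Tracy–Widom law

We use three known results on LPP with i.i.d. ${\rm Exp}(1)$ weights. The point $(y,t)$ stands for the lattice point $(\lfloor Nt+2^{5/3}N^{2/3}y\rfloor+2,\lfloor Nt\rfloor+2)$. Passage times omit their first vertex, are centered by twice the number of steps, and are divided by $2^{4/3}N^{1/3}$.

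1. The full-plane passage times $\mathcal L_N(y,s;y',t)$ converge in law, uniformly on compact sets, to the directed landscape $\mathcal L$ [DV]. The process $\mathcal L(y+us,s;y'+ut,t)+2u(y'-y)+u^2(t-s)$ has the law of $\mathcal L$ [DOV, Lemma 10.2].
2. The full-plane geodesic between the lattice points $(0,0)$ and $(m,m)$ leaves the strip of width $rm^{2/3}$ around the diagonal with probability at most $Ce^{-cr}$ [BGZ].
3. The half-space passage time from $(0,0)$ to $(0,1)$ converges in law to $F_{\rm GSE}$ [BBCS]. Moreover $F_{\rm GSE}(-\theta)\le Ce^{-c\theta^3}$ for $\theta\ge0$ [BBD].

**Proposition B.1.** For all $\delta\in\mathbb R$, $u\ge0$ and $x\in\mathbb R$,
$$\mathbb P(\xi_{\delta,u}+u^2\le x)\le F_{\rm GSE}(x).$$

*Proof.* Fix $k\in\mathbb N$ and $B>0$. Define
$$Y_N(\eta,u)=\max\sum_{i=1}^k\mathcal L_N\Big(y_{i-1},\frac{i-1}k;\,y_i,\frac ik\Big),$$
where $y_0=\eta$, $y_k=\eta+u$ and $y_i-\eta-ui/k\in[0,B]$. By the first result, $Y_N(\eta,u)+u^2$ has a limit law that does not depend on $(\eta,u)$.

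With probability at least $1-Ce^{-cB}$, the full-plane geodesic from $(B/2,0)$ to $(B/2,1)$ stays in $0<y<B$. By uniqueness of geodesics, the half-space geodesic from $(0,0)$ to $(0,1)$ then cannot cross it. On this event, $Y_N(0,0)$ is at least the half-space passage time.

Now let $\eta>0$. With probability at least $1-Cke^{-c\eta k^{2/3}}$, all the geodesics from $(\eta/2,\frac{i-1}k)$ to $(\eta/2,\frac ik)$ stay in $y>0$. By the ordering of geodesics, so do those that make up $Y_N(\eta,u)$. Their concatenation is then a path in the bulk of the stationary model.

On this event, the stationary passage time to $(\eta+u,1)$ is at least $Y_N(\eta,u)$ plus the weight of the first row up to position $\eta$, up to an error $o(1)$. After rescaling, this weight is asymptotically Gaussian with mean and variance $O(\eta)$. The same is true of the increment of the stationary passage time from $(u,1)$ to $(\eta+u,1)$.

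Let $N\to\infty$, then $k\to\infty$, then $B\to\infty$, and finally $\eta\to0$. ∎

## Appendix C. From geometric to exponential weights: proof of Proposition 3.1

Take geometric weights with parameters $x_ix_j$ off the diagonal and $\mathsf ax_i$ on it. Put
$$\mathsf H(Z)=(Z-\mathsf a)\frac{\prod_{i\le N}(1-x_i/Z)}{\prod_{i\le M}(1-x_iZ)}.$$
By [BBCS], in the form stated in [BFO, Theorem C.1], the passage time is at most $l$ with probability
$$\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{l_1,\dots,l_k>l}{\rm pf}\big[\mathsf K(l_i,l_j)\big]_{i,j=1}^k.$$
The four entries of $\mathsf K$ are double integrals of $(X-X')/(XX'-1)$. For the first index at $l_i$, one takes $X=Z$, with weight $Z^{-l_i}\mathsf H(Z)\,dZ/(2\pi i(Z^2-1))$. For the second, one takes $X=1/Y$, with weight $Y^{l_i-1}dY/(2\pi i\,\mathsf H(Y))$. The contours are circles with $\max(1,\mathsf a)<|Y|<|Z|<\min_i1/x_i$.

Take the integrals outside the Pfaffian and sum over the $l_i$. Set
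$$x_i=e^{-ha_i},\quad \mathsf a=e^{-h\alpha},\quad Z=e^{hz},\quad Y=e^{hw},\quad l=\lfloor s/h\rfloor.$$
For small $h$ there is no pole at $Z=\infty$. So the $z$-contours become fixed loops around $a_1,\dots,a_M$, and the terms with $k>M$ vanish.

On $|{\rm Im}\,w_j|\le\pi/h$, the integrand is $O(\prod_j(1+|w_j|)^{-3/2})$, uniformly in $h$. Letting $h\to0$, dominated convergence gives
$$\mathbb P(\widetilde L\le s)=\sum_k\frac{(-1)^k}{k!}\int{\rm Sch}(z_1,-w_1,\dots,z_k,-w_k)\prod_{i=1}^k\frac{H(z_i)}{2z_iH(w_i)(z_i-w_i)}\frac{dz_i\,dw_i}{(2\pi i)^2}.$$
By Cauchy's determinant formula,
$${\rm Sch}(z_1,-w_1,\dots,z_k,-w_k)=\det\Big[\frac1{z_i-w_j}\Big]\frac{\prod_{i,j}(z_i+w_j)}{\prod_{i<j}(z_i+z_j)(w_i+w_j)}.$$
Symmetrization replaces $\prod_i(z_i-w_i)^{-1}$ by $\det[(z_i-w_j)^{-1}]/k!$. The $k$-th term is therefore $(-1)^kI_{k,k}[H]$. ∎
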